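\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kdim}{Kdim}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}

\title{Idealizers and noetherian enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic zero, consider a Lie algebra $L$ graded by a torsion-free abelian group, with $\dim L_0<\infty$. The Sierra--Walton conjecture predicts that $U(L)$ is noetherian only if $L$ is finite-dimensional. We prove this whenever $L$ embeds in an associative algebra of finite Gelfand--Kirillov dimension. We also show that if $L$ is positively graded and just infinite, then any nonzero ideal of $U(L)$ which meets $L$ trivially prevents $U(L)$ from being noetherian.

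Both results come from a general theorem on positively graded Lie algebras: if $U(L)$ is noetherian, then each infinite-dimensional graded factor $A$ of $U(L)$ has a nontrivial one-dimensional module. This is proved by mapping $U(L)$ to an idealizer in $A\otimes A^{op}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero and $L$ is a Lie algebra over $\kk$. We call $L$ \emph{positively graded} if $L=\bigoplus_{n\geq1}L_n$, and such an $L$ is \emph{just infinite} if it is infinite-dimensional and all its nonzero graded ideals have finite codimension. Amayo and Stewart \cite{AS} asked whether $U(L)$ can be noetherian when $\dim L=\infty$. Sierra and Walton \cite{SW1} proved that this does not happen for the Witt algebra, and conjectured that it never does.

The conjecture is known for Krichever--Novikov algebras \cite{Bu} and their subalgebras \cite{BI}, and for various Lie algebras of derivations \cite{BB}. In the graded setting it was proved by Andruskiewitsch and Mathieu \cite{AM} for simple $\ZZ^n$-graded Lie algebras, and by Mathieu \cite{Ma} for perfect ones. These last two results rely on classification theorems and do not apply to positively graded Lie algebras, although the graded conjecture reduces to that case. (See \cite{ST} for graded Lie algebras of polylogarithmic growth in positive characteristic.)

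For the Witt algebra \cite{SW1,SW2} and the generalised Witt algebras \cite{SS}, non-noetherianity is detected by an explicit map from $U(L)$ to an algebra of finite GK-dimension. In this paper we show that the mere existence of such a map is enough. The following is Theorem~\ref{thm:main}.
\begin{quote}
\emph{Let $L$ be graded by a torsion-free abelian group, with $\dim L_0<\infty$, and suppose that $L$ is a Lie subalgebra of an associative algebra $B$ of finite GK-dimension. Then $U(L)$ is noetherian if and only if $\dim L<\infty$.}
\end{quote}
The algebra $B$ need not be graded or noetherian. The theorem therefore covers all such Lie algebras of vector fields, or of differential operators of arbitrary order, on a smooth affine variety of any dimension. It also covers those contained in a quantum torus or a Sklyanin algebra. In fact we only need $B$ to have \emph{slow growth}, by which we mean that $\log\dim V^n=o(\sqrt n)$ for each finite-dimensional subspace $V\subseteq B$ containing $1$.

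For just infinite Lie algebras no condition on the target is required. We prove in Theorem~\ref{thm:ji} that if $L$ is just infinite and $U(L)$ is noetherian, then every homomorphism from $U(L)$ which is injective on $L$ is injective. As an application, one faithful intermediate series module already forces $U(L)$ to be non-noetherian (Corollary~\ref{cor:int}). We do not settle the whole graded conjecture; Remark~\ref{rem:open} describes what is left.

We now explain how idealizers enter. In \cite{SS}, the image of $U(L)$ is found to lie in an idealizer at certain points of the plane. For a general factor ring $A$ of $U(L)$ we have no such points, but we always have the diagonal. Let $T=A\otimes A^{op}$, and let $\mf j$ be the right ideal of $T$ which is the kernel of $b\otimes c\mapsto cb$. The map $x\mapsto x\otimes1-1\otimes x$ sends $U(L)$ into the subring $\kk+\mf j$ of the idealizer of $\mf j$. Left ideals of an idealizer fail to be finitely generated when the idealized subvariety meets another one non-transversally \cite{Ro,Si}. Here such a failure is produced by the equation $a\otimes1=1\otimes a$, for a suitable $a\in A$. We deduce in Theorem~\ref{thm:char} that if $L$ is positively graded and $U(L)$ is noetherian, then each infinite-dimensional graded factor of $U(L)$ has a nontrivial one-dimensional module.

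It remains to dispose of these modules. In Proposition~\ref{prop:nil} we show that, for the factor rings in question, elements of $L$ of large degree become nilpotent in the associated graded ring of the PBW filtration. A descent on multiplicities, Proposition~\ref{prop:descent}, then finds a subalgebra $L_{\geq m}$ for which the PBW filtration is finite. This leaves no room for nontrivial one-dimensional modules, and the main theorems follow in Section~\ref{sec:factors}.

\section{Idealizers and one-dimensional modules}\label{sec:ideal}

In Sections \ref{sec:ideal}--\ref{sec:pbw} we assume that \emph{$L$ is positively graded and $U=U(L)$ is noetherian}. The aim of this section is to find one-dimensional modules over factors of $U$.

We write $|x|$ for the degree of a homogeneous element and $I=LU$ for the augmentation ideal. Modules are left modules, ideals are two-sided, and subalgebras of $L$ are not assumed graded. By the PBW theorem, every subalgebra $\mf h$ of $L$ has a noetherian enveloping algebra and is finitely generated. In particular $\dim\mf h/[\mf h,\mf h]<\infty$, and each $L_n$ is finite-dimensional. We will use the graded Nakayama lemma: an $\NN$-graded module $M$ is finitely generated if and only if $\dim M/IM<\infty$. A \emph{character} of $L$ is a Lie algebra homomorphism $L\to\kk$, which we extend to an algebra homomorphism $U\to\kk$.

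We begin with a weak form of the Artin--Rees property.

\begin{lemma}\label{lem:AR}
Let $M$ be a finitely generated $U$-module, not necessarily graded, with $IM=M$. Then $IN=N$ for every submodule $N$ of $M$.
\end{lemma}

\begin{proof}
Let $M_0$ be a finite-dimensional generating subspace and let $M_n=\sum_{i\leq n}U_iM_0$. The Rees module $R=\bigoplus_nM_nz^n$ is a finitely generated graded $U[z]$-module, on which $x\in L_i$ acts as $xz^i$, and $R/(z-1)R\cong M$. Since $IM=M$, the element $z-1$ acts surjectively on the finitely generated graded $\kk[z]$-module $R/IR$. Thus $\dim R/IR<\infty$, and $R$ is finitely generated over $U$.

The submodule $R'=\bigoplus_n(N\cap M_n)z^n$ is then finitely generated over $U$, so $z$ acts nilpotently on $R'/IR'$. Hence $N/IN\cong R'/(IR'+(z-1)R')=0$.
\end{proof}

\begin{proposition}\label{prop:sections}
Every finite-dimensional quotient of a subalgebra of $L$ is nilpotent.
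\end{proposition}

\begin{proof}
By Engel's theorem, a non-nilpotent finite-dimensional Lie algebra contains elements $e$ and $f\neq0$ with $[e,f]=f$. So if the statement fails, some subalgebra $\mf h$ of $L$ maps onto $\kk e\oplus\kk f$. Let $E=\kk v\oplus\kk w$ be the $\mf h$-module with $ev=-v$, $fv=w$ and $ew=fw=0$. Since $\mf hE=E$, the module $M=U\otimes_{U(\mf h)}E$ satisfies $IM=M$. But its submodule $N=U\otimes_{U(\mf h)}\kk w$ has $N/IN\cong\kk$, contradicting Lemma~\ref{lem:AR}.
\end{proof}

Now let $P$ be maximal among the graded ideals of $U$ of infinite codimension, and let $A=U/P$. Every nonzero graded ideal of $A$ has finite codimension. Further, a product of two nonzero graded ideals is nonzero. Otherwise $(A_{\geq n})^2=0$ for some $n$, and $A_{\geq n}$ would be a finitely generated module over the finite-dimensional algebra $A/A_{\geq n}$.

Make $T=A\otimes A$ into a graded $U$-module by
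\[ x\cdot(b\otimes c)=xb\otimes c-b\otimes cx\qquad(x\in L), \]
and define $\mu:T\to A$ by $\mu(b\otimes c)=cb$. Choose homogeneous elements $x_1,\dots,x_d$ of $L$ giving a basis of $L/[L,L]$, and let $\chi_1,\dots,\chi_d$ be the dual characters. Let $\partial_j$ be the derivation of $U$ with $\partial_j(x)=\chi_j(x)$ for $x\in L$. We define
\[ \Omega=\Bigl(\bigoplus_{j=1}^dA\omega_j\Bigr)\Big/\Bigl\{\sum_j\partial_j(u)\omega_j\;\Big|\;u\in P\Bigr\}, \]
where $\omega_j$ has degree $|x_j|$ and commutes with $A$. For $u\in P$ we have $\partial_j(vuw)\equiv v\partial_j(u)w$ modulo $P$, so $\Omega$ is a graded $A$-bimodule.

\begin{lemma}\label{lem:omega}
We have $\ker\mu=IT$, and there is a linear surjection $\Omega\to IT/I^2T$.
\end{lemma}

\begin{proof}
We claim that for $u\in U$ and $c\in A$,
\begin{equation}\label{eq:taylor}
u\otimes c\equiv1\otimes cu+\sum_jx_j\cdot\bigl(1\otimes c\,\partial_j(u)\bigr)\pmod{I^2T}.
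\end{equation}
This is clear for $u=1$. If it holds for $u$ and all $c$, then it holds for $xu$, where $x\in L$, because
\[ xu\otimes c=x\cdot(u\otimes c)+u\otimes cx,\qquad x\equiv\sum_j\chi_j(x)x_j\pmod{I^2},\qquad\partial_j(xu)=\chi_j(x)u+x\partial_j(u). \]
Thus $T=(1\otimes A)+IT$. As $\mu$ vanishes on $IT$ and is injective on $1\otimes A$, we obtain $\ker\mu=IT$.

Since $I=\sum_jx_jU$, the map $\sum c_j\omega_j\mapsto\sum x_j\cdot(1\otimes c_j)$ sends $\bigoplus A\omega_j$ onto $IT/I^2T$. It factors through $\Omega$, by \eqref{eq:taylor} with $u\in P$ and $c=1$.
\end{proof}

\begin{lemma}\label{lem:notfg}
The $U$-module $IT$ is not finitely generated. Consequently, $\dim\Omega=\infty$.
\end{lemma}

\begin{proof}
We first find a non-nilpotent homogeneous element of $A_{\geq1}$, by Utumi's argument for Levitzki's theorem. Suppose there is none. Among the nonzero homogeneous elements of $A_{\geq1}$, choose $a$ with maximal left annihilator. Let $b$ be homogeneous with $ab\neq0$, and say $(ab)^r\neq0=(ab)^{r+1}$. By maximality $(ab)^r$ and $a$ have the same left annihilator, so $aba=0$. Hence $aAa=0$, a contradiction.

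So let $a\in A_{\geq1}$ be homogeneous and not nilpotent. After replacing $a$ by a power, we may assume that $a$ and $a^2$ have the same left annihilator. Then right multiplication by $a$ is injective on $Aa$. The map
\[ \rho:T\to T,\qquad b\otimes c\mapsto ba\otimes c-b\otimes ac \]
is $U$-linear. Looking at the terms of highest degree in the first tensor factor, we see that $\rho$ is injective on the submodule $Aa\otimes A$.

Let $Y=\sum_{n\geq1}U\cdot(a^n\otimes1)\subseteq Aa\otimes A$. Then $Y/IY$ maps onto $\mu(Y)=\bigoplus_{n\geq1}\kk a^n$, so $Y$ is not finitely generated. On the other hand $\mu\rho(a^n\otimes1)=0$, so $Y\cong\rho(Y)\subseteq IT$. As $U$ is noetherian, $IT$ is not finitely generated. The last statement follows from Nakayama's lemma and Lemma~\ref{lem:omega}.
\end{proof}

\begin{theorem}\label{thm:char}
Every graded ideal $P$ of $U$ of infinite codimension is contained in the kernel of a nonzero character of $L$.
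\end{theorem}

\begin{proof}
We may enlarge $P$ so that the discussion above applies. By Lemma~\ref{lem:notfg} and the ascending chain condition, $\Omega$ has an infinite-dimensional graded factor bimodule in which all nonzero graded sub-bimodules have finite codimension. We work in this factor. Let $\omega_i$ have least degree among the $\omega_j$ which remain nonzero. Then $A\omega_i$ has finite codimension. The annihilator of $\omega_i$ is therefore a graded ideal of infinite codimension, and so is zero.

Choose $J=A_{\geq n}$ with $J\omega_j\subseteq A\omega_i$ for all $j$. The equations
\[ b\,\omega_j=z_j(b)\,\omega_i\qquad(b\in J) \]
define homogeneous bimodule endomorphisms $z_j$ of $J$, each of which is zero or has degree $\geq0$. Note that any nonzero homogeneous bimodule endomorphism of $J$ has image of finite codimension. It is thus injective, since a nonzero kernel would also have finite codimension.

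Suppose that some $z=z_j$ is nonzero and of positive degree. Then $J$ is a free $\kk[z]$-module of finite nonzero rank, so $E=J/(z-1)J$ is a nonzero finite-dimensional $A$-module. We have $IJ\supseteq z^rJ$ for large $r$, so $IE=E$. By Proposition~\ref{prop:sections} and Lie's theorem, $E$ has a one-dimensional quotient. The corresponding character is nonzero and vanishes on $P$.

Otherwise each $z_j$ preserves degrees, and so has an eigenvalue $c_j$. As $z_j-c_j$ is not injective, $z_j=c_j$; in particular $c_i=1$. Let $\partial=\sum c_j\partial_j$. For $u\in P$ and $b\in J$ we have
\[ b\,\partial(u)\,\omega_i=b\sum_j\partial_j(u)\omega_j=0. \]
The right annihilator of $J$ in $A$ is zero, so $\partial(P)\subseteq P$. Now $\partial$ is locally nilpotent, and $\exp(\partial)$ maps $P$ into $P\subseteq I$. The composition of $\exp(\partial)$ with the augmentation is the nonzero character $\sum c_j\chi_j$, which thus vanishes on $P$.
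\end{proof}

\section{Subalgebras and Poisson ideals}\label{sec:poisson}

In this section we study Poisson ideals of the symmetric algebra $S(L)=\gr U$, by attaching subalgebras to them. We will need to extend scalars, which is allowed by the following result of de Jong.

\begin{theorem}[{\cite[Theorem 5.1]{ASZ}}]\label{thm:dJ}
A left noetherian, locally finite $\NN$-graded algebra over an algebraically closed field remains left noetherian after any extension of the base field.
\end{theorem}

\begin{proposition}\label{prop:cofinite}
Every subalgebra $\mf h$ of finite codimension in $L$ contains $L_{\geq n}$ for some $n$.
\end{proposition}

\begin{proof}
We first show that each $x\in\mf h$ acts nilpotently on $L/\mf h$. Consider the first terms of the usual filtration of $\mf h$:
\[ \mf h_1=\{y\in\mf h\mid[y,L]\subseteq\mf h\},\qquad\mf h_2=\{y\in\mf h_1\mid[y,L]\subseteq\mf h_1\}. \]
These are ideals of $\mf h$ of finite codimension, and the bracket embeds the $\mf h$-module $\mf h_1/\mf h_2$ in $\Hom(L/\mf h,\mf h/\mf h_1)$. By Proposition~\ref{prop:sections}, $x$ acts nilpotently on $\mf h/\mf h_2$.

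Suppose that $x$ is not nilpotent on $L/\mf h$, and let $\mf h'\neq L$ be the preimage of its generalised kernel. Every element of $\mf h'$ is sent into $\mf h_1$ by a power of $\ad x$, so $\mf h'$ is a subalgebra by the Leibniz rule. Replacing $\mf h$ by $\mf h'$, we may assume that $x$ is invertible on $L/\mf h\neq0$. Then $x$ is invertible on $\Hom(L/\mf h,\mf h/\mf h_1)$ and nilpotent on $\mf h_1/\mf h_2$. Hence $\mf h_1=\mf h_2$, which says that $\mf h_1$ is an ideal of $L$. But then $L/\mf h_1$ is nilpotent by Proposition~\ref{prop:sections}, a contradiction.

We now induct on the codimension. If $\mf h\neq L$, Engel's theorem gives $y\notin\mf h$ with $[\mf h,y]\subseteq\mf h$. By induction the subalgebra $\mf h+\kk y$ contains some $L_{\geq m}$. So $\mf h$ contains $[L_{\geq m},L_{\geq m}]$, which is graded and of finite codimension.
\end{proof}

The argument that $L_{\geq m}$ is just infinite in the next lemma also appears in \cite{Ma}.

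\begin{lemma}\label{lem:ji}
Let $L$ be just infinite.
\begin{enumerate}
\item Every nonzero subspace of $L$ which is stable under $\ad L_{\geq m}$ has finite codimension. In particular, $L_{\geq m}$ is just infinite.
\item For any field extension $\FF$ of $\kk$, the $\FF$-Lie algebra $\FF\otimes L$ is just infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K=L_{\geq m}$, and let $\mf m$ be maximal among the graded ideals of $K$ of infinite codimension. For homogeneous $y\in L$, the map $\ad y:\mf m\to K/\mf m$ vanishes on $[\mf m,\mf m]$. Its image is thus a finite-dimensional graded ideal of $K/\mf m$, and is zero by maximality. So $\mf m$ is an ideal of $L$, whence $\mf m=0$ and $K$ is just infinite.

Let $W\neq0$ be a $K$-stable subspace. Passing to the span of the highest degree terms, we may assume that $W$ is graded. If $W\cap K\neq0$ we are done. Otherwise $[K,W]=0$, so the centraliser of $K$ is a nonzero graded ideal of $L$. Its intersection with $K$ is then an infinite-dimensional abelian subalgebra, which is impossible.

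(2) Let $L$ be generated in degrees $\leq c$. The ideal generated by $x\in\FF\otimes L_n$ has finite codimension if and only if it contains $L_N\oplus\dots\oplus L_{N+c-1}$ for some $N\geq1$. For each $N$ this is a rank condition, given by minors which are homogeneous polynomials in $x$ over $\kk$. So the $x$ which generate an ideal of infinite codimension form a closed cone defined over $\kk$. This cone has no nonzero $\kk$-point, and hence no nonzero $\FF$-point by the Nullstellensatz.
\end{proof}

The next lemma uses the classical affine action attached to an invertible derivation.

\begin{lemma}\label{lem:affine}
The algebra $S(L)$ has the ascending chain condition on Poisson ideals, and each $S^j(L)$ is a noetherian $L$-module under the adjoint action.
\end{lemma}

\begin{proof}
Let $\xi$ be the derivation of $L$ which multiplies $L_n$ by $n$. Since $\xi[x,y]=[\xi x,y]+[x,\xi y]$, the formula $x*f=\xi(x)f+\{x,f\}$ makes $S(L)$ into an $L$-module. As $\xi$ is bijective, induction on $j$ shows that $U*1\supseteq S^j(L)$. So this module is cyclic, hence noetherian. Poisson ideals are submodules, and $S^{\geq j}(L)/S^{\geq j+1}(L)$ is $S^j(L)$ with the adjoint action.
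\end{proof}

We recall Ritt's lemma \cite[Chapter I]{Ka}. If a derivation $\delta$ of a commutative $\kk$-algebra preserves an ideal $\mf a$, then
\begin{equation}\label{eq:ritt}
f^q\in\mf a\quad\Longrightarrow\quad(\delta f)^{2q-1}\in\mf a.
\end{equation}
(One shows by induction that $f^{q-i}(\delta f)^{2i-1}\in\mf a$, applying $\delta$ and multiplying by $\delta f$ at each step.) In particular, the radical of a Poisson ideal is Poisson.

\begin{proposition}\label{prop:nil}
Let $P$ be a graded ideal of $U$, and let $\gr P\subseteq S(L)$ be its associated graded ideal for the PBW filtration. Suppose that either
\begin{enumerate}
\item[(a)] $U/P$ has slow growth, or
\item[(b)] $L$ is just infinite and $P\neq0$.
\end{enumerate}
Then $S^s(L_{\geq n})\subseteq\gr P$ for some $n$ and $s$.
\end{proposition}

\begin{proof}
We first show that $\sqrt{\gr P}$ contains some $L_{\geq n}$. Suppose not. Consider the Poisson ideals which contain $\gr P$, are homogeneous for the polynomial degree, and whose radical contains no $L_{\geq n}$. By Lemma~\ref{lem:affine} there is a maximal one, $\mf p$, and it is radical.

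We claim that $\mf p$ is prime. Let $fg\in\mf p$ with $f,g\notin\mf p$ homogeneous. Since $\mf p$ is radical, $\mf b=(\mf p:g)$ is a Poisson ideal, and hence so is $\mf c=(\mf p:\mf b)$. Both are homogeneous and strictly contain $\mf p$, so both radicals contain some $L_{\geq n}$. As $\mf b\mf c\subseteq\mf p$, this is a contradiction.

Let $\FF$ be an algebraic closure of the fraction field of $S(L)/\mf p$, and write $f\mapsto\ol f$ for the map $S(L)\to\FF$. By Theorem~\ref{thm:dJ}, our results so far apply to $\ol L=\FF\otimes L$. Fix a basis $\{y_i\}$ of $L$, and for $f\in S(L)$ put $f_i=\partial f/\partial y_i$ and $Df=\sum_i\ol{f_i}\otimes y_i\in\ol L$. Let $\mf h$ be the $\FF$-span of $\{Df\mid f\in\mf p\}$. By the conormal sequence, $\mf h$ is the kernel of the map
\[ \ol L\to\Omega^1_{\FF/\kk},\qquad c\otimes x\mapsto c\,d\ol x. \]
Differentiating $\{f,g\}=\sum f_ig_j[y_i,y_j]$ gives
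\begin{equation}\label{eq:D}
D\{f,g\}=[Df,Dg]+\sum_i\ol{\{y_i,g\}}\,Df_i+\sum_j\ol{\{f,y_j\}}\,Dg_j.
\end{equation}
Taking $f,g\in\mf p$ shows that $\mf h$ is a subalgebra of $\ol L$. Taking $f\in L$ and $g\in\mf p$ shows that $[f,Dg]\in\mf h+\sum_j\FF Dg_j$, and only finitely many $g_j$ are nonzero. So $\ad(Dg)$ induces a map $\ol L\to\ol L/\mf h$ of finite rank. Since $\mf h$ is generated by finitely many of the $Dg$, its normaliser has finite codimension. By Proposition~\ref{prop:cofinite}, $\mf h$ is normalised by $K=\ol L_{\geq m}$ for some $m$.

We next show that $\mf h$ has finite codimension. In case (b), a nonzero element $f\in\mf p$ of least degree has $Df\neq0$, so this follows from Lemma~\ref{lem:ji}.

In case (a), suppose that the Lie algebra $K/(K\cap\mf h)$ is infinite-dimensional. Let $K$ be generated in degrees $\leq c$, and let $Z_n$ be the image of $K_{\leq n}$ in $K/(K\cap\mf h)$. If $Z_n=Z_{n+c}$ with $n\geq c$, then $Z_n$ contains the generators and is stable under them, so $Z_n$ is everything. As this is impossible, there are homogeneous $w_1,w_2,\ldots\in L$ with $|w_i|\leq2ci$ which are linearly independent modulo $\mf h$. The $d\ol{w_i}$ are linearly independent, so the $\ol{w_i}$ are algebraically independent over $\kk$. Hence the ordered monomials in the $w_i$ are linearly independent in $U/P$. It follows that $\dim(U/P)_{\leq2cn}$ is at least the number $p(n)$ of partitions of $n$. Since $\log p(n)\sim\pi\sqrt{2n/3}$, this contradicts slow growth.

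In both cases Proposition~\ref{prop:cofinite} gives $\mf h\supseteq\ol L_{\geq n}$ for some $n$. For $x\in L_{\geq n}$ we then have $d\ol x=0$, so $\ol x\in\kk$, and $x\in\mf p$ by homogeneity. This contradicts the choice of $\mf p$.

Thus $\sqrt{\gr P}$ contains some $L_{\geq n}$. Let $v_1,\dots,v_r$ generate this Lie algebra, and choose $q$ with all $v_i^q\in\gr P$. By \eqref{eq:ritt}, every element of the subspace $V_i=[L_{\geq n},v_i]$ has its $(2q-1)$st power in $\gr P$. These powers span $S^{2q-1}(V_i)$. Now
\[ L_{\geq n}=\sum_{i=1}^r(\kk v_i+V_i) \]
is a finite sum of subspaces which are nilpotent modulo $\gr P$, and the result follows.
\end{proof}

In order to apply case (b) to the subalgebras $L_{\geq m}$, we need one more fact.

\begin{lemma}\label{lem:restrict}
If $L$ is just infinite and $P$ is a nonzero ideal of $U$, then $P\cap U(L_{\geq m})\neq0$ for all $m$.
\end{lemma}

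\begin{proof}
Suppose not. Then there are ideals $H=\kk y\oplus H'\supset H'\supseteq L_{\geq m}$ of $L$ with $P\cap U(H)\neq0$ and $P\cap U(H')=0$. Choose $u=ay^n+by^{n-1}+\cdots\in P$, with coefficients in $U(H')$, with $a\neq0$, and with $n\geq1$ minimal. For $r\in U(H')$ the element $aru-ura\in P$ has smaller degree in $y$, so it is zero. Its coefficient of $y^{n-1}$ shows that $v=nay+b$ satisfies $arv=vra$. Taking $r=1$ and $r=x$ gives
\[ a[x,v]=v[x,a]\qquad(x\in L_{\geq m}). \]
This equation is preserved on subtracting a scalar multiple of $a$ from $v$. As $v\notin\kk a$, we may thus assume that the PBW symbols of $v$ and $a$ are not proportional.

The ratio of these symbols is then a nonconstant $L_{\geq m}$-invariant fraction. Write it as $f/g$, with $f,g\in S(L)$ coprime and homogeneous for the polynomial degree. For homogeneous $x\in L_{\geq m}$ the polynomial $f$ divides $\{x,f\}$, so $\{x,f\}\in\kk f$. Since $\ad x$ raises degrees, $\{x,f\}=0$; the same holds for $g$. One of $f,g$ lies in $S^e(L)$ with $e\geq1$. Its partial derivatives of order $e-1$ span a nonzero finite-dimensional $L_{\geq m}$-stable subspace of $L$, contradicting Lemma~\ref{lem:ji}.
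\end{proof}

\section{PBW filtrations on factor rings}\label{sec:pbw}

Let $P$ be a graded ideal of $U$. We write $F^m_j$ for the subspace of $U/P$ spanned by the products of at most $j$ elements of $L_{\geq m}$. This is an $L$-module under the commutator, and it is noetherian by Lemma~\ref{lem:affine}. In this section we compare these filtrations as $m$ varies.

We use the Krull dimension of noetherian modules \cite[Chapter 6]{MR}, which is an ordinal, or $-1$ for the zero module. For $\alpha\geq0$, a noetherian module $M$ with $\Kdim M\leq\alpha$ has finite length $\lambda_\alpha(M)$ in the quotient category by the modules of Krull dimension $<\alpha$. The function $\lambda_\alpha$ is additive, and $\lambda_\alpha(M)>0$ exactly when $\Kdim M=\alpha$. The following is a version of the Hilbert--Serre theorem.

\begin{lemma}\label{lem:hilbert}
Let $V$ be a finite-dimensional $L$-module with trivial composition factors. Let $M=\bigoplus_{j\geq0}M_j$ be a graded $S(V)$-module with a compatible action of $L$, such that each $M_j$ is a noetherian $L$-module. Suppose that $M$ has the ascending chain condition on $L$-stable graded $S(V)$-submodules. Then $\Kdim M_j$ is eventually constant. If $\alpha\geq0$ is at least this constant, then $\lambda_\alpha(M_j)$ is eventually a polynomial in $j$.
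\end{lemma}

\begin{proof}
The chain condition gives $M_{j+1}=VM_j$ for large $j$. Since $V\otimes M_j$ has a finite filtration with factors $M_j$, the sequence $\Kdim M_j$ is eventually non-increasing, hence eventually constant.

For the second claim we induct on $\dim V$. If $V=0$ then $M_j=0$ for large $j$. Otherwise take an $L$-invariant $0\neq v\in V$. The kernel and cokernel of multiplication by $v$ satisfy the hypotheses over $S(V/\kk v)$. So $\lambda_\alpha(M_{j+1})-\lambda_\alpha(M_j)$ is eventually polynomial.
\end{proof}

\begin{proposition}\label{prop:descent}
Suppose that for each $m$ there are $m'\geq m$ and $s\geq2$ with $F^{m'}_s\subseteq F^m_{s-1}$. Then there are $m$ and $r$ such that $F^m_r$ is the whole image of $U(L_{\geq m})$ in $U/P$.
\end{proposition}

\begin{proof}
Fix $m$, with $m'$ and $s$ as in the statement. The ring $R=\bigoplus_jR_j$, where $R_j=F^m_j/F^m_{j-1}$, is a factor of $S(L_{\geq m})$. Its $L$-stable ideals are Poisson, so they satisfy the ascending chain condition by Lemma~\ref{lem:affine}. The ideal $N=L_{\geq m'}R$ has $N^s=0$, and Lemma~\ref{lem:hilbert} applies to each $N^i/N^{i+1}$, with $V=L_{\geq m}/L_{\geq m'}$. Hence there are $\alpha$ and $j_0$ with $\Kdim R_j=\alpha$ for all $j>j_0$.

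If $\alpha=-1$ for some $m$ we are done, so assume that $\alpha\geq0$ for all $m$. Then $\lambda_\alpha(R_j)$ is eventually a polynomial with positive integer values. Summing, we obtain
\begin{equation}\label{eq:mult}
\lambda_\alpha(F^m_j/F^m_{j_0})\sim\ell\,j^e/e!\qquad(j\to\infty)
\end{equation}
for positive \emph{integers} $e$ and $\ell$, which do not depend on $j_0$. Choose $m$ so that $(\alpha,e,\ell)$ is lexicographically least, and let $(\alpha',e',\ell')$ be the triple for $m'$.

As $F^m_{j_0}$ is noetherian, the chain of submodules $F^{m'}_j\cap F^m_{j_0}$ is constant for $j\geq j_1$, say. Also,
\[ F^{m'}_{sj}=(F^{m'}_s)^j\subseteq F^m_{(s-1)j}. \]
So for large $j$ the module $F^{m'}_{sj}/F^{m'}_{j_1}$ is a subquotient of $F^m_{(s-1)j}/F^m_{j_0}$. This gives $\alpha'\leq\alpha$, and so $\alpha'=\alpha$. Now \eqref{eq:mult} gives $e'\leq e$, so $e'=e$, and then $\ell's^e\leq\ell(s-1)^e$. Thus $\ell'<\ell$, contradicting the choice of $m$.
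\end{proof}

\section{Factors of $U(L)$}\label{sec:factors}

We now combine the three previous sections. From here on, all hypotheses on $L$ are stated explicitly.

\begin{proposition}\label{prop:graded}
Let $L$ be positively graded with $U(L)$ noetherian, and let $P$ be a graded ideal of $U(L)$ satisfying (a) or (b) of Proposition~\ref{prop:nil}. Then $P\supseteq L_{\geq n}$ for some $n$.
\end{proposition}

\begin{proof}
Let $P_m=P\cap U(L_{\geq m})$. Condition (a) clearly passes to the pair $(L_{\geq m},P_m)$, and so does (b), by Lemmas~\ref{lem:ji} and~\ref{lem:restrict}. By Proposition~\ref{prop:nil}, for each $m$ there are $m'\geq m$ and $s\geq2$ with $S^s(L_{\geq m'})\subseteq\gr P_m$. In other words, $F^{m'}_s\subseteq F^m_{s-1}$. Proposition~\ref{prop:descent} now gives $m$ and $r$ such that $A=U(L_{\geq m})/P_m$ is equal to $F^m_r$.

Suppose that $\dim A=\infty$. By Theorem~\ref{thm:char}, a nonzero character $\chi$ of $L_{\geq m}$ vanishes on $P_m$. Since $P_m$ is graded, $x\mapsto\chi(x)z^{|x|}$ defines a homomorphism $A\to\kk[z]$. Its image contains a nonconstant polynomial, and so is infinite-dimensional. However, $L_{\geq m}$ has finite-dimensional abelianisation, so the image of $F^m_r$ is finite-dimensional. This contradiction shows that the graded algebra $A$ is finite-dimensional, as required.
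\end{proof}

\begin{theorem}\label{thm:slow}
Let $L$ be positively graded with $U(L)$ noetherian. Any homomorphism $\phi$ from $U(L)$ to an algebra $B$ of slow growth vanishes on some $L_{\geq n}$.
\end{theorem}

\begin{proof}
The homomorphism $U(L)\to B[z]$ given by $x\mapsto\phi(x)z^{|x|}$ has a graded kernel, which is contained in $\ker\phi$. As $B[z]$ has slow growth, Proposition~\ref{prop:graded} applies to this kernel.
\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be graded by a torsion-free abelian group $\Gamma$, with $\dim L_0<\infty$. Suppose that $L$ is a Lie subalgebra of an associative algebra of slow growth, for example one of finite GK-dimension. Then $U(L)$ is noetherian if and only if $\dim L<\infty$.
\end{theorem}

\begin{proof}
If $\dim L<\infty$ then $U(L)$ is noetherian by the PBW theorem. Conversely, let $U(L)$ be noetherian. Then $L$ is finitely generated, so we may assume that $\Gamma$ is a finitely generated subgroup of $\mathbb R$. The subalgebra $L^+=\bigoplus_{\gamma>0}L_\gamma$ is generated by finitely many homogeneous elements. Approximating the inclusion $\Gamma\to\mathbb R$ by a homomorphism to $\mathbb Q$ and clearing denominators, we find a homomorphism $\Gamma\to\ZZ$ which is positive on their degrees. This makes $L^+$ positively graded, so $\dim L^+<\infty$ by Theorem~\ref{thm:slow}. The same argument applies to $L^-=\bigoplus_{\gamma<0}L_\gamma$.
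\end{proof}

\begin{theorem}\label{thm:ji}
Let $L$ be positively graded and just infinite, with $U(L)$ noetherian. Then every nonzero ideal $P$ of $U(L)$ contains some $L_{\geq n}$.
\end{theorem}

\begin{proof}
The highest degree terms of the elements of $P$ span a nonzero graded ideal $P'$. By Proposition~\ref{prop:graded}, $U(L)/P'$ is a factor of some $U(L/L_{\geq m})$, so it has polynomial growth. The images of $U(L)_{\leq j}$ in $U(L)/P$ and in $U(L)/P'$ have the same dimension. Hence $U(L)/P$ has polynomial growth, and Theorem~\ref{thm:slow} applies.
\end{proof}

Finally, we return to intermediate series modules, which are the source of the homomorphism in \cite{SS}. The proof below uses the idea, familiar from point modules, that such a module maps degree zero fractions to a field.

\begin{corollary}\label{cor:int}
Let $L$ be positively graded and just infinite. Suppose that $L$ acts faithfully on a $\ZZ$-graded module $M$ with $\dim M_j\leq1$ for all $j$. Then $U(L)$ is not noetherian.
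\end{corollary}

\begin{proof}
Suppose that $U(L)$ is noetherian. It then acts faithfully on $M$, by Theorem~\ref{thm:ji}. Choose bases of the $M_j$, so that a homogeneous $u\in U(L)$ acts $M_j\to M_{j+|u|}$ by a scalar $u(j)$, taken to be $0$ if either space vanishes. We have $(uu')(j)=u(j+|u'|)\,u'(j)$.

Any finite set of nonzero homogeneous elements has a nonzero homogeneous common left multiple. So some ultrafilter on $\ZZ$ contains the set $\{j\mid u(j)\neq0\}$ for every homogeneous $u\neq0$. Let $Q_0$ be the division ring of fractions $a^{-1}b$, with $a,b$ homogeneous of equal degree. The rule $a^{-1}b\mapsto(b(j)/a(j))_j$ is a well-defined map from $Q_0$ to the corresponding ultrapower of $\kk$. It is additive, and it is multiplicative because any two nonzero fractions can be written as $a^{-1}b$ and $b^{-1}c$. Hence $Q_0$ is commutative.

Let $x,y,w\in L$ be nonzero and homogeneous, of degrees $p,q,r$. Since $x^{-q}y^p$ and $x^{-r}w^p$ commute, their PBW symbols Poisson commute. This says that
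\[ p\,x[y,w]+q\,y[w,x]+r\,w[x,y]=0\quad\text{in }S^2(L). \]
If we choose $r>p+q$, then only the last term has a component in $L_rL_{p+q}$, so $[x,y]=0$. Thus $L$ is abelian and infinite-dimensional, a contradiction.
\end{proof}

\begin{remark}\label{rem:open}
Suppose that the Sierra--Walton conjecture fails for a Lie algebra $L$ graded by a torsion-free abelian group, with $\dim L_0<\infty$. Then it fails for $L^+$ or $L^-$, and hence for a just infinite quotient $\mf g$ of one of them. By Theorem~\ref{thm:ji}, every proper factor of $U(\mf g)$ comes from a finite-dimensional nilpotent quotient of $\mf g$. In particular, $U(\mf g)$ acts faithfully on the adjoint module. To finish the graded case it would therefore suffice to produce one nonzero element of $U(\mf g)$ which annihilates $\mf g$. We do not know how to do this in general, even when $\mf g$ has polynomial growth.
\end{remark}

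\end{document}
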